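\documentclass{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{convention}{Convention}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\mut}{\mathrm{mut}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\sn}{\mathsf{n}}
\newcommand{\keyword}[1]{\textbf{#1}}

\title[Noncommutative cluster varieties for exceptional gradings]{Noncommutative Cluster Varieties for Exceptional and Non-Reduced Root Gradings}
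\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Greenberg, Kaufman, Niemeyer and Wienhard constructed noncommutative cluster structures on configuration spaces of decorated flags for Jordan split groups in characteristic other than $2$ and $3$. They left open the octonionic gradings of types $A_2$ and $C_3$ and the noncommutative gradings of type $F_4$. We settle these cases, and we remove both the Jordan hypothesis and the restriction on the characteristic. The construction applies to reductive groups graded by a finite reflection group, with root groups that need not be abelian. Every change of chart is a composition of monomial maps and copies of one rank one mutation. We determine exactly which parabolic subgroups admit such coordinates in rank one root groups.

The same method gives cluster structures on parabolic braid varieties, double Bruhat cells and moduli spaces of decorated local systems. For braid varieties we prove a noncommutative Laurent phenomenon. For braid varieties and unpunctured surfaces we show that a function is regular as soon as it is regular on every chart.
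\end{abstract}

\maketitle

\section{Introduction}

Cluster coordinates for split groups \cite{FG,GS} rest on an identity in $\SL_2$:
\begin{equation}\label{eq:SL2}
\begin{bmatrix}1&a\\0&1\end{bmatrix}
=\begin{bmatrix}1&0\\a^{-1}&1\end{bmatrix}
\begin{bmatrix}0&a\\-a^{-1}&0\end{bmatrix}
\begin{bmatrix}1&0\\a^{-1}&1\end{bmatrix}.
\end{equation}
It remains meaningful when $a$ is an invertible element of a Jordan algebra. Greenberg, Kaufman, Niemeyer and Wienhard \cite{GKNW} call a group \emph{Jordan split} if it is assembled from the resulting groups $\SL_2(\mathbf J)$ along a reduced root system. Their main theorem \cite[Theorem 1.5]{GKNW} gives cluster structures on configuration spaces of decorated flags for such groups. Depending on the type, it uses ordinary quivers, polygonal quivers or wiring networks. Three situations lie outside that theorem:
\begin{enumerate}
\item The exceptional gradings, of type $A_2$ in $E_6$, type $C_3$ in $E_7$, and type $F_4$ in $E_7$ and $E_8$. Here charts exist, and finding cluster transformations between them is posed as a problem in \cite[Section 14.3]{GKNW}.
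\item Non-abelian root groups. These occur already for the minimal parabolic subgroup of $\mathrm{SU}(p,q)$ with $p\neq q$.
\item Fields of characteristic $2$ or $3$.
\end{enumerate}

We treat all three by one argument. Write \eqref{eq:SL2} as $u=\lambda(u)\mu(u)\rho(u)$. A factorization of this shape exists for a generic element $u$ of every root group that we consider. We regard $\lambda,\mu,\rho$, inversion, and conjugation by the normalizer of the Levi subgroup as \emph{monomial} operations. The group law of a root group plays the part of addition, and it is used only in the \emph{mutation}
\begin{equation}\label{eq:mutation}
\mut(x,y)=\big(xy,\ \lambda(x)^{-1}\lambda(xy)\big).
\end{equation}
For a Jordan algebra this reads $(a,c)\mapsto\big(a+c,\,(a+c)^{-1}-a^{-1}\big)$.

\subsection{Groups graded by a reflection group}
Let $G$ be a connected reductive group over an arbitrary field $\K$, let $T$ be a maximal split torus, and put $\mathfrak a=X_*(T)\otimes\R$. The roots that do not vanish on a subspace $E\subset\mathfrak a$ cut it into chambers. We call $E$ a \keyword{Coxeter subspace} if there is at least one such root and the stabilizer of $E$ in the Weyl group is transitive on these chambers. The stabilizer then acts on $E$ through a finite reflection group $W$. A chamber determines a parabolic subgroup $P=LU$, and its walls determine simple root groups $U_i\subset U$. Each $U_i$ has a dense open subset $U_i^\times$ of elements that factor as above.

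Every Jordan split group arises in this way, and so does the minimal parabolic subgroup of every isotropic semisimple group. In fact every proper parabolic subgroup that is conjugate to its opposite arises, although its root groups may be large. The finest case is that of $E=\mathfrak a_\Theta$, the common kernel of the simple roots outside a nonempty set $\Theta$ of simple roots. There is then one root group $U_\theta$ for each $\theta\in\Theta$, and our hypothesis cannot be weakened.

\begin{theorem}\label{thm:sharp}
For a standard parabolic subgroup $P_\Theta=LU$ the following are equivalent.
\begin{enumerate}
\item $\mathfrak a_\Theta$ is a Coxeter subspace.
\item Each $\theta\in\Theta$ is fixed by the opposition involution of the Dynkin diagram obtained by deleting $\Theta\setminus\{\theta\}$.
\item $U$ is $L$-equivariantly birational to a product of varieties $U_\theta^\times$ with $\theta\in\Theta$, repetitions allowed.
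\end{enumerate}
\end{theorem}

Jordan compatibility in \cite{GKNW} is condition (2) together with the requirement that $\theta$ have coefficient $1$ in the highest root of its component. Conditions (1) and (2) are familiar from the work of Lusztig and Howlett \cite{Lu,Ho}. In rank two, gradings of this kind appear in the theory of Tits polygons \cite{MW}.

\subsection{Noncommutative cluster varieties and applications}

\subsubsection{Configuration spaces}
Let $\A=G/U$. Let $\Conf_r$ be the space of $r$-tuples in $\A$ whose cyclically consecutive members are transverse, modulo $G$. For a reduced word $j_1\cdots j_\nu$ of the longest element $w_0\in W$, a generic triple is determined by the distances along two sides and by a product $t_1\cdots t_\nu\in U$ with $t_k\in U_{j_k}^\times$. A triangulation of the $r$-gon, with a corner and a reduced word for each triangle, therefore gives a \keyword{Lusztig chart}. For Jordan split groups these are the charts of \cite{GKNW}.

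The transitions between these charts were studied for split groups in \cite{FG,GS}, for associative and Hermitian type $A_1$ in \cite{BR,AGRW}, for associative type $A_p$ in \cite{GK}, and for the other non-exceptional Jordan split groups in \cite{GKNW}. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a connected reductive group over any field, let $E$ be a Coxeter subspace, and let $r\geq3$. Every Lusztig chart is dense and open in $\Conf_r$. Any two are joined by a finite sequence of charts in which each step is a monomial isomorphism or a mutation \eqref{eq:mutation}. The steps and their formulas depend only on the Coxeter type of $W$.
\end{theorem}

The sequences are explicit. A braid move of length $m$ takes $\binom{m-1}{2}$ mutations, which agrees with the numbers $1,3,10$ for split groups \cite{FGb}. Of the four transformations requested in \cite[Section 14.3]{GKNW}, the octonionic three move takes one mutation. The rotations in types $A_2$, $C_3$ and $F_4$ take $0$, $9$ and $60$.

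\subsubsection{Braid varieties and the Laurent phenomenon}
We deduce Theorem~\ref{thm:main} from a statement about varieties $X(\beta)$ attached to words $\beta$ in the generators of $W$. For Borel subgroups of split groups these are the braid varieties, whose cluster structures were found in \cite{CGGLSS,GLS}. An extension to Jordan split groups is anticipated in \cite[Section 15.5]{GKNW}.

\begin{theorem}\label{thm:braid}
Let $\beta$ be a word of length $\ell$ with Demazure product $w_0$. The smooth affine variety $X(\beta)$ has a family of standard charts with the following properties.
\begin{enumerate}
\item Any two standard charts are joined by monomial isomorphisms and mutations.
\item The cluster variables of any standard chart are noncommutative Laurent polynomials, with integer coefficients, in any other standard chart.
\item There are $\ell$ standard charts that cover $X(\beta)$ outside a subset of codimension at least two. Hence $\K[X(\beta)]$ is the intersection of the coordinate rings of the standard charts.
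\item $\K[X(\beta)]$ is generated by the matrix coefficients of at most $\ell$ maps, each of which is a monomial in some standard chart.
\end{enumerate}
\end{theorem}

The model for (2) is the Laurent phenomenon of Berenstein and Retakh \cite{BR} in associative type $A_1$. Computing an upper cluster algebra by a covering as in (3) goes back to \cite{BFZ}.

\subsubsection{Local systems}
Let $\A_S$ be the moduli stack of decorated $G$-local systems on a marked surface $S$, with transverse decorations along the boundary intervals.

\begin{theorem}\label{thm:surfaces}
Any two standard charts of $\A_S$ are joined by monomial isomorphisms and mutations, and the mapping class group permutes these charts. If $\partial S\neq\emptyset$, their union is smooth and irreducible. If $S$ has no punctures, a rational function on $\A_S$ is regular if and only if it is regular on every standard chart.
\end{theorem}

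For split groups, compare the last statement with \cite{IOS}. As in \cite{GKNW}, we do not claim that a seed can be mutated in every direction. We do not treat positivity, or the actions of Weyl groups and braid groups on $\A_S$.

\subsection{Structure of the paper}
Part~\ref{part:groups} contains the group theory and the definition of mutation. The maps $\lambda,\mu,\rho$ are those of Tits \cite{TW}. Maps of the form \eqref{eq:mutation} were found as solutions of the pentagon equation by Kashaev, Sergeev and Reshetikhin \cite{KS,KR}.

Part~\ref{part:flags} constructs and compares the charts. Their combinatorics is taken from the split case: our chains are the double inductive weaves of \cite{CGGLSS} and the double braid words of \cite{GLS}, and the square move and cyclic shift also occur there. Our angles generalize the potentials of \cite{GS,GKNW}. The main point is that the square move needs only the rank one factorization, and that it generates every other move. No computation in a group of rank two is required.

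Part~\ref{part:applications} works out the exceptional types and proves the Laurent phenomenon.

\part{Root Groups and Mutation}\label{part:groups}

\begin{convention}
All constructions take place over $\K$, and formulas are identities between morphisms. Irreducible means geometrically irreducible.
\end{convention}

\section{Groups graded by a reflection group}

\subsection{Coxeter subspaces}
Let $W_\K$ be the Weyl group of $(G,T)$. Fix a Coxeter subspace $E$ and a chamber $C$ of $E$. Let $W$ be the group of transformations of $E$ induced by its stabilizer in $W_\K$. No root changes sign on $C$, so we may choose a closed Weyl chamber $\mathfrak a^+\supset C$.

\begin{lemma}
$W$ is a reflection group, and its mirrors are the walls of the chambers of $E$.
\end{lemma}
\begin{proof}
Let $w\in W$ and $x\in\overline C\cap w\overline C$. Then $x$ and $w^{-1}x$ both lie in $\mathfrak a^+$, so they are equal. Hence $wC=C$ forces $w=1$. If $wC$ is adjacent to $C$, the same observation shows that $w$ is the reflection in the common wall. By transitivity every wall is a mirror. These reflections generate a subgroup that is transitive on chambers, and so they generate $W$.
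\end{proof}

Let $R$ be the set of unit linear forms defining the mirrors. Those positive on $C$ are called positive. We write $\alpha_i$ for the simple ones, $s_i$ for the simple reflections, and $|w|$ for the length. Put $\nu=|w_0|$ and define $i^*$ by $w_0\alpha_i=-\alpha_{i^*}$.

\begin{proposition}\label{prop:examples}
The following are Coxeter subspaces, provided some root is nonzero on them.
\begin{enumerate}
\item $\mathfrak a_\Theta$, if $\Theta$ satisfies condition (2) of Theorem~\ref{thm:sharp}. This includes $\mathfrak a$ itself.
\item The span of the coroots of a Jordan pinning of a Jordan split group.
\item A suitable line through the facet of any parabolic subgroup conjugate to its opposite.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Let $J$ be the set of simple roots outside $\Theta$. For $\theta\in\Theta$, the longest element of the subgroup of type $J\cup\{\theta\}$ sends $J$ to $-J$. It therefore stabilizes $\mathfrak a_\Theta$, where it induces the reflection in the wall $\theta=0$. The reflections in all walls of one chamber generate a group that is transitive on chambers.

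(2) The nonzero restrictions of the roots form the grading root system, and the lifted reflections of the pinning induce its Weyl group.

(3) The opposition involution preserves the facet, so it fixes a point $x$ of it. The longest element of $W_\K$ sends $x$ to $-x$.
\end{proof}

\begin{remark}
$W$ need not be crystallographic. The Coxeter plane of an irreducible root system with Coxeter number $h\geq3$ is a Coxeter subspace, and its group $W$ is dihedral of order $2h$.
\end{remark}

\subsection{Bruhat decomposition}
Let $P=LU$ be the parabolic subgroup whose roots are nonnegative on $C$, where $L\supset T$ has the roots vanishing on $E$. Let $P^-=LU^-$ be its opposite. For $\alpha\in R$, the \keyword{root group} $U_\alpha$ is the unipotent group whose roots restrict to positive multiples of $\alpha$. Put $U_i=U_{\alpha_i}$. Let $G_\alpha$ be the Levi subgroup whose roots vanish on $\ker\alpha$. It contains the opposite parabolic subgroups $LU_{\pm\alpha}$.

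The pointwise stabilizer of $E$ in $W_\K$ is the Weyl group of $L$. So each $w\in W$ determines a coset $N_w$ of $L$. The union $N$ of these cosets is a group, and $nU_\alpha n^{-1}=U_{w\alpha}$ for $n\in N_w$. For the reflection $s_\alpha$ we have $N_{s_\alpha}\subset G_\alpha$.

Each $w\in W$ has a unique representative $\tilde w\in W_\K$ preserving the positive roots of $L$, and $w\mapsto\tilde w$ is a homomorphism. The inversions of $\tilde w$ are the roots restricting to positive multiples of inversions of $w$. Thus lengths add in $W_\K$ whenever they add in $W$. Take the Tits lifts of the $\tilde w$ in a split subgroup with Weyl group $W_\K$, which exists by \cite[Th\'eor\`eme 7.2]{BT}. This gives $\dot w\in N_w(\K)$ with $\dot w=\dot s_{i_1}\cdots\dot s_{i_k}$ for every reduced word of $w$. Any lifts with this property will do, for instance those of a Jordan pinning.

We use the following standard consequences of the Bruhat decomposition and of the direct spanning of unipotent groups by root subgroups \cite[Sections 14 and 21]{Bo}.
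\begin{itemize}
\item[(B1)] The group $U_w=U\cap\dot wU^-\dot w^{-1}$ is directly spanned, in any order, by the $U_\alpha$ with $\alpha>0>w^{-1}\alpha$. The other positive root groups span $U\cap\dot wU\dot w^{-1}$.
\item[(B2)] Multiplication $U_w\times N_w\times U\to PwP$ is an isomorphism. These double cosets are disjoint, and $Pw_0P$ is open.
\item[(B3)] There is a homomorphism $\pi_i\colon U\to U_i$ which is the identity on $U_i$ and whose kernel is spanned by the other positive root groups.
\end{itemize}

\subsection{Root system calculus}
\begin{definition}
The \keyword{invertible} elements of $U_\alpha$ are those of $U_\alpha^\times=U_\alpha\cap U_{-\alpha}N_{s_\alpha}U_{-\alpha}$. Such an element factors uniquely as
\[
u=\lambda(u)\,\mu(u)\,\rho(u),\qquad \lambda(u),\rho(u)\in U_{-\alpha},\quad \mu(u)\in N_{s_\alpha}.
\]
\end{definition}
The set $U_{-\alpha}N_{s_\alpha}U_{-\alpha}$ is an open double coset of $LU_{-\alpha}$ in $G_\alpha$. It meets the open set $U_\alpha LU_{-\alpha}$, so $U_\alpha^\times$ is dense and open in $U_\alpha$.

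\begin{lemma}\label{lem:calculus}
The maps $\lambda,\mu,\rho$ commute with conjugation by $N$. If $u$ is invertible, so are $u^{-1}$, $\lambda(u)$ and $\rho(u)$, and
\[
\lambda(\lambda(u))=\rho(\rho(u))=u,\qquad \mu(u^{-1})=\mu(\lambda(u))=\mu(\rho(u))=\mu(u)^{-1}.
\]
\end{lemma}
\begin{proof}
Rearranging $u=\lambda\mu\rho$ gives
\[
u^{-1}=\rho^{-1}\mu^{-1}\lambda^{-1},\qquad \lambda=u\cdot\mu^{-1}\cdot(\mu\rho^{-1}\mu^{-1}),\qquad \rho=(\mu^{-1}\lambda^{-1}\mu)\cdot\mu^{-1}\cdot u.
\]
Everything follows from the uniqueness of the factorization.
\end{proof}

\section{Noncommutative cluster varieties}

\begin{definition}
A \keyword{free seed torus} is a finite product of varieties $N_w$ and $U_\alpha^\times$. Its \keyword{monomials} are the maps to some $N_w$ or $U_\alpha^\times$ obtained from the coordinates and the constants $\dot s_i$ by the following operations:
\begin{enumerate}
\item multiplication and inversion in $N$;
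\item $(n,u)\mapsto nun^{-1}$ for $n\in N$ and $u\in U_\alpha^\times$;
\item $u\mapsto u^{-1},\lambda(u),\mu(u),\rho(u)$ for $u\in U_\alpha^\times$.
\end{enumerate}
A \keyword{seed torus} is a subscheme of a free one defined by equalities between $N$-valued monomials. An isomorphism of seed tori is \keyword{monomial} if it and its inverse have monomial components.
\end{definition}

Multiplication in $U_\alpha$ is not on this list. For a Borel subgroup of a split group, the monomials are given by Laurent monomials with coefficient $\pm1$.

\begin{lemma}
Formula \eqref{eq:mutation} defines an isomorphism from $\{(x,y)\in(U_\alpha^\times)^2: xy\in U_\alpha^\times\}$ onto an open subset of $U_\alpha^\times\times U_{-\alpha}^\times$. Its inverse is $\sigma\circ\mut\circ\sigma$, where $\sigma(p,q)=(\lambda(p),q^{-1})$.
\end{lemma}
\begin{proof}
Put $(p,q)=\mut(x,y)$. Since $\lambda(u)\in u\mu(u)^{-1}U_\alpha$, we have
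\[
q\in U_\alpha\,\mu(x)\,y\,\mu(p)^{-1}U_\alpha\subset U_\alpha N_{s_\alpha}U_\alpha .
\]
So $q$ is invertible. Moreover $\lambda(p)q^{-1}=\lambda(x)$ is invertible, and
\[
\mut(\sigma(p,q))=(\lambda(x),p^{-1}x)=\sigma(x,y).
\]
The same holds for $-\alpha$. Thus the maps $\sigma\circ\mut$ for $\alpha$ and for $-\alpha$ are mutually inverse.
\end{proof}

\begin{definition}
Two seed tori differ by a \keyword{mutation} if applying \eqref{eq:mutation} to two coordinates, and fixing the others, identifies the open subset of the first where this map is defined with the open subset of the second where its inverse is defined. A \keyword{chart} is an open embedding of a seed torus. Two charts are \keyword{mutation equivalent} if they are joined by a finite sequence of charts whose successive transition maps are monomial isomorphisms or mutations.
\end{definition}

\begin{example}
Consider a Jordan pinning, in the notation of \cite[Section 4]{GKNW}. Then $\lambda(x_i(a))=\rho(x_i(a))=y_i(a^{-1})$ and $\mu(x_i(a))=\check\beta_i(\iota(a))\,\overline\varsigma_i^{\,-1}$. The product $xy$ in \eqref{eq:mutation} is the sum in the Jordan algebra. It is the addition of potentials that governs the twisted two move of \cite[Section 12.1]{GKNW}.
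\end{example}

\part{Cluster Coordinates on Decorated Flag Varieties}\label{part:flags}

\section{Elementary configurations}

\subsection{Pairs of flags}
A \keyword{decorated flag} is a point of $\A=G/U$. The group $L$ rescales decorated flags from the right. A pair $(A,B)=(gU,hU)$ is in \keyword{position} $w$ if $g^{-1}h\in UnU$ for some $n\in N_w$. By (B2) this $n$ is unique, and we call it the \keyword{distance} $d(A,B)$. Then
\[
d(B,A)=d(A,B)^{-1},\qquad d(Al,Bl')=l^{-1}d(A,B)\,l'.
\]
A pair in position $w_0$ is \keyword{transverse}. The group $G$ acts simply transitively on transverse pairs with a given distance.

\begin{lemma}\label{lem:hollow}
Let $n\in N_w$ and $n'\in N_{w'}$ with $|ww'|=|w|+|w'|$. Forgetting $B$ identifies the triples $(A,B,C)$ with $d(A,B)=n$ and $d(B,C)=n'$ with the pairs $(A,C)$ at distance $nn'$. Every such triple is a translate of $(U,nU,nn'U)$.
\end{lemma}
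\begin{proof}
Take $A=U$. Then $B=vnU$ and $C=vnv'n'U$ for unique $v\in U_w$ and $v'\in U_{w'}$. By (B1), the map $(v,v')\mapsto v\cdot nv'n^{-1}$ is an isomorphism $U_w\times U_{w'}\to U_{ww'}$. This proves the first claim. The second follows because $G$ is transitive on pairs at distance $nn'$.
\end{proof}

\subsection{Angles}
Let $B=hU$, and suppose that $(B,A)$ is in a position $w$ with $s_iw<w$. Write $A=hv_AnU$ with $v_A\in U$ and $n\in N_w$. The element $v_A$ is determined up to $U\cap nUn^{-1}$, which lies in $\ker\pi_i$.

\begin{definition}
If $A$ and $C$ both satisfy this condition, their \keyword{angle} at $B$ is
\[
\angle_i(A,B,C)=\pi_i(v_A)^{-1}\pi_i(v_C)\in U_i .
\]
\end{definition}
The angle is independent of $h$ and is $G$-invariant. Rescaling $A$ or $C$ does not change it, and replacing $B$ by $Bl$ conjugates it by $l^{-1}$. Directly from the definition,
\begin{equation}\label{eq:additive}
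\angle_i(A,B,C)\,\angle_i(C,B,D)=\angle_i(A,B,D),\qquad \angle_i(C,B,A)=\angle_i(A,B,C)^{-1}.
\end{equation}

\begin{lemma}\label{lem:solid}
Let $d(A,B)=n\in N_w$ with $ws_i<w$, and let $m\in N_{s_i}$.
\begin{enumerate}
\item The map $C\mapsto u=\angle_i(A,B,C)$ is an isomorphism from $\{C:d(B,C)=m\}$ to $U_i$.
\item The pair $(A,C)$ is in position $w$ if and only if $u$ is invertible.
\item In that case, for every $j$ with $s_jw<w$,
\[
d(A,C)=n\mu(u)m,\qquad \angle_i(A,C,B)=m^{-1}\rho(u)m,\qquad \angle_j(B,A,C)=\pi_j\big(n\lambda(u)n^{-1}\big).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Take $A=U$ and $B=nU$. Then $C=numU$ for a unique $u\in U_i$, and $u$ is the angle. This proves (1). If $u$ is invertible, then
\begin{equation}\label{eq:solid}
num=\big(n\lambda(u)n^{-1}\big)\cdot n\mu(u)m\cdot\big(m^{-1}\rho(u)m\big).
\end{equation}
The outer factors lie in $U$ because $w\alpha_i<0$. This gives the distance and the angle at $A$. For the angle at $C$ use $h=num$, for which $v_A=(m^{-1}\rho(u)m)^{-1}$ and $v_B=1$.

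Conversely, suppose $num\in PwP$. By (B2), $um$ lies in $U^-LU\cap G_{\alpha_i}=U_{-\alpha_i}LU_i$. Multiplying by $m^{-1}$ shows that $u$ is invertible.
\end{proof}

\section{Braid varieties}

\subsection{Galleries}
Let $\beta=i_1\cdots i_\ell$ be a word. A \keyword{gallery} of type $\beta$ is a sequence $A_0,\dots,A_\ell$ in $\A$ with $d(A_{k-1},A_k)=\dot s_{i_k}$. Let $Y_{[a,b]}$ be the variety of partial galleries $A_a,\dots,A_b$. It is a tower of affine space bundles over $\A$, so it is smooth and irreducible.

Recall that the Demazure product is the associative product on $W$ with $w*s_i=\max(w,ws_i)$ and $s_i*w=\max(w,s_iw)$. Put $w_{ab}=s_{i_{a+1}}*\cdots*s_{i_b}$, and assume $w_{0\ell}=w_0$.

\begin{definition}
The \keyword{braid variety} $X(\beta)$ is the space of galleries of type $\beta$ with transverse ends, modulo $G$. We write $\sn=d(A_0,A_\ell)$.
\end{definition}

Such a gallery has a unique translate with $A_0=U$ and $A_\ell=\sn U$. For this translate,
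\begin{equation}\label{eq:z}
A_k=g_kU,\qquad g_k=z_1\dot s_{i_1}\cdots z_k\dot s_{i_k},
\end{equation}
with unique $z_k\in U_{i_k}$. So $X(\beta)$ is the closed subvariety $\{g_\ell\in\dot w_0P\}$ of $\prod_kU_{i_k}$. Since $G\times X(\beta)$ is open in $Y_{[0,\ell]}$, it is smooth, and it is irreducible once we know that it is nonempty.

\subsection{Cluster charts}
A \keyword{chain} is a sequence of integer intervals $I_0\subset I_1\subset\dots\subset I_\ell=[0,\ell]$ in which $I_k$ has $k+1$ elements. It is encoded by a word of length $\ell$ in $\sL$ and $\sR$, which records whether each step extends the interval to the left or to the right. Following \cite{GLS}, we call a step \keyword{solid} if it leaves the Demazure product unchanged, and \keyword{hollow} otherwise. The \keyword{angle of a solid step} starting from $[a,b]$ is
\[
\angle_{i_a}(A_{a-1},A_a,A_b)\ \text{ for a left step},\qquad \angle_{i_{b+1}}(A_a,A_b,A_{b+1})\ \text{ for a right step}.
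\]

\begin{proposition}\label{prop:charts}
Fix a chain. The locus in $X(\beta)$ where $(A_a,A_b)$ is in position $w_{ab}$ for all intervals $[a,b]$ of the chain is open. The angles of the solid steps map it isomorphically onto a product of varieties $U_i^\times$. For each interval of the chain, $d(A_a,A_b)$ is a monomial in the angles of the steps leading to it.
\end{proposition}
\begin{proof}
Let $I_k=[a,b]$, and let $Y_k^\circ\subset Y_{[a,b]}$ be the locus defined by the conditions for $I_0,\dots,I_k$. We show by induction that $Y_k^\circ$ is open, and that recording the angles $\mathbf u$ and the two ends identifies it with
\[
\{(\mathbf u,A,B):d(A,B)=n_k(\mathbf u)\}.
\]
Here $\mathbf u$ ranges over all tuples of invertible elements and $n_k$ is a monomial. The case $k=\ell$ gives the proposition on dividing by $G$.

We start with $n_0=1$ and consider a right step with letter $i$. If it is hollow, Lemma~\ref{lem:hollow} gives the claim with $n_{k+1}=n_k\dot s_i$.

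Suppose it is solid, with angle $u$. By Lemma~\ref{lem:solid} the new condition is the open condition $u\in U_i^\times$, and $n_{k+1}=n_k\mu(u)\dot s_i$. We must recover $A_b$ from $(\mathbf u,u)$ and an arbitrary pair $(A,C)$ at distance $n_{k+1}$. By Lemma~\ref{lem:solid}(3), the only candidate is the flag $B$ with
\[
d(C,B)=\dot s_i^{-1},\qquad \angle_i(A,C,B)=\dot s_i^{-1}\rho(u)\dot s_i .
\]
This flag exists and is unique by Lemma~\ref{lem:solid}(1). Apply Lemma~\ref{lem:solid}(3) to the triple $(A,C,B)$. Together with Lemma~\ref{lem:calculus} it gives $d(A,B)=n_k\mu(u)\mu(\rho(u))=n_k$ and $\angle_i(A,B,C)=\rho(\rho(u))=u$. This constructs the inverse morphism.

A left step is handled in the same way, reading the gallery backwards and replacing $\dot s_i$ by $\dot s_i^{-1}$.
\end{proof}

\subsection{The square move}
Consider two chains that agree except for the two steps following an interval $[p,q]$. These steps are $\sL\sR$ in the first chain and $\sR\sL$ in the second. Put
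\[
(A',A,B,B')=(A_{p-1},A_p,A_q,A_{q+1}),\quad j=i_p,\quad i=i_{q+1},\quad w=w_{pq},\quad n=d(A,B).
\]
The angles of all other steps are common to the two chains, and $n$ is a monomial in them. The remaining angles, when the corresponding steps are solid, are
\begin{align*}
a&=\angle_j(A',A,B), & b'&=\angle_i(A',B,B') &&\text{in the first chain},\\
b&=\angle_i(A,B,B'), & a'&=\angle_j(A',A,B') &&\text{in the second chain}.
\end{align*}

\begin{proposition}[Square move]\label{prop:square}\leavevmode
\begin{enumerate}
\item If $w\alpha_i\neq\pm\alpha_j$, the same steps are solid in both chains, and $a'=a$, $b'=b$ whenever these occur.
\item If $w\alpha_i=\alpha_j$, only $a'$ and $b'$ occur, and $a'=nb'n^{-1}$.
\item If $w\alpha_i=-\alpha_j$, all four angles occur, and
\[
\big(b,\ n^{-1}a'n\big)=\mut\big(n^{-1}\lambda(a^{-1})n,\ b'\big).
\]
\end{enumerate}
Thus the transition map is a monomial isomorphism in the first two cases. In the third it is one mutation, composed with monomial isomorphisms.
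\end{proposition}
\begin{proof}
It suffices to check the formulas on the intersection of the two charts, which is dense.

(1) The reflection $s_i$ does not change the sign of $w^{-1}\alpha_j$. So the left step is solid in one chain exactly when it is solid in the other. In that case $a'=a\cdot\angle_j(B,A,B')$ by \eqref{eq:additive}. If $ws_i>w$, the last factor is $1$ by the normal form in Lemma~\ref{lem:hollow}. If $ws_i<w$, it equals $\pi_j(n\lambda(b)n^{-1})$. This is again $1$, since the argument lies in $U_{-w\alpha_i}$ and $-w\alpha_i\neq\alpha_j$. The right step is symmetric.

(2) In both chains the first of the two steps is hollow and the second is solid. Take $A=U$ and $B=nU$. Then $A'=y\dot s_j^{-1}U$ and $B'=nz\dot s_iU$ with $y\in U_j$ and $z\in U_i$. Since $nU_in^{-1}=U_j$, the definition of angles gives
\[
a'=y^{-1}\cdot nzn^{-1},\qquad b'=n^{-1}y^{-1}n\cdot z .
\]

(3) Put $x=\angle_i(A,B,A')$. Lemma~\ref{lem:solid}(3) for the triple $(B,A,A')$ gives $x=n^{-1}\lambda(a^{-1})n$. Hence $a=n\lambda(x)^{-1}n^{-1}$. For the triple $(A,B,B')$ the same lemma gives $\angle_j(B,A,B')=n\lambda(b)n^{-1}$. Now \eqref{eq:additive} yields
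\[
b=xb',\qquad a'=a\cdot n\lambda(b)n^{-1}=n\,\lambda(x)^{-1}\lambda(xb')\,n^{-1}.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:chains}
The charts of any two chains for $\beta$ are mutation equivalent.
\end{corollary}
\begin{proof}
Changing the first letter of the word in $\sL,\sR$ changes only $I_0$, and so it does not change the chart. This operation and the exchanges $\sL\sR\leftrightarrow\sR\sL$ connect all such words.
\end{proof}

\subsection{Changing the word}
Suppose that $\beta'$ arises from $\beta$ by a braid move on the letters between $A_a$ and $A_b$. By Lemma~\ref{lem:hollow}, for either word the flags strictly between $A_a$ and $A_b$ are determined by these two. Keeping all other flags therefore defines an isomorphism $X(\beta)\cong X(\beta')$.

\begin{lemma}\label{lem:braidmove}
Chains for $\beta$ and $\beta'$ that contain $[a,b]$ and agree from there on define the same chart.
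\end{lemma}
\begin{proof}
All steps before $[a,b]$ are hollow. The later angles involve only flags that are kept.
\end{proof}

Next let $i=i_1$. Given a gallery with transverse ends, Lemma~\ref{lem:solid}(1) provides a unique flag $A_{\ell+1}$ with
\[
d(A_\ell,A_{\ell+1})=\dot s_{i^*},\qquad \angle_{i^*}(A_0,A_\ell,A_{\ell+1})=1 .
\]
The \keyword{cyclic shift} replaces $(A_0,\dots,A_\ell)$ by $(A_1,\dots,A_{\ell+1})$.

\begin{lemma}\label{lem:shift}
The cyclic shift is an isomorphism $X(\beta)\to X(i_2\cdots i_\ell\,i^*)$. Extend a chain on $[1,\ell]$ by a left step for the first word and by a right step for the second. In these charts the shift is a monomial isomorphism.
\end{lemma}
\begin{proof}
In the normalization \eqref{eq:z} we have $A_{\ell+1}=\sn\dot s_{i^*}U$, and
\begin{equation}\label{eq:shift}
g_1^{-1}\sn\dot s_{i^*}=\sn'z',\qquad \sn'=\dot s_i^{-1}\sn\dot s_{i^*}\in N_{w_0},\quad z'=(\sn\dot s_{i^*})^{-1}z_1^{-1}(\sn\dot s_{i^*})\in U_{i^*}.
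\end{equation}
So $A_{\ell+1}=g_1\sn'U$, while $A_0=g_1\dot s_i^{-1}U$. Hence $(A_1,A_{\ell+1})$ is transverse and $\angle_i(A_0,A_1,A_{\ell+1})=1$. This is the mirror image of the condition defining $A_{\ell+1}$, so the mirror construction is inverse to the shift.

If $w_{1\ell}\neq w_0$, both last steps are hollow and the coordinates agree. Otherwise they are solid, with angles $a=\angle_i(A_0,A_1,A_\ell)$ and $b=\angle_{i^*}(A_1,A_\ell,A_{\ell+1})$. Put $n=d(A_1,A_\ell)$. Then \eqref{eq:additive} and Lemma~\ref{lem:solid}(3) give $b=\angle_{i^*}(A_1,A_\ell,A_0)=n^{-1}\lambda(a^{-1})n$.
\end{proof}

\begin{definition}
A \keyword{standard chart} of $X(\beta)$ is the chart of a chain for any word reached from $\beta$ by braid moves and cyclic shifts in either direction, transported to $X(\beta)$ along these isomorphisms.
\end{definition}

Corollary~\ref{cor:chains} and Lemmas~\ref{lem:braidmove} and~\ref{lem:shift} prove Theorem~\ref{thm:braid}(1).

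\begin{example}[Double Bruhat cells]
Let $u,v\in W$, and let $\beta$ be a concatenation of reduced words for $u^{-1}$, $w_0$ and $w_0vw_0$. For $g\in PuP\cap P^-vP^-$, consecutive members of $(gU,U,\dot w_0U,g\dot w_0U)$ are in these three positions. After a unique rescaling of the two ends, Lemma~\ref{lem:hollow} refines this sequence to a gallery of type $\beta$, with $gU=A_0l$ for some $l\in L$. Conversely, given $l$ and a gallery through $(U,\dot w_0U)$, there is a unique $g$ with $gU=A_0l$ and $g\dot w_0P=A_\ell P$. Thus $PuP\cap P^-vP^-\cong L\times X(\beta)$.
\end{example}

\section{Triples of flags}

\subsection{From polygons to galleries}\label{sec:polygons}
For $(A_1,\dots,A_r)\in\Conf_r$, let $d_k=d(A_k,A_{k+1})$ be the side distances, with indices modulo $r$. Put
\[
l_1=1,\qquad l_{k+1}=\dot w_0^{-k}d_1\cdots d_k\in L\quad(1\leq k<r).
\]
Consecutive members of $A_1l_1^{-1},\dots,A_rl_r^{-1}$ are at distance $\dot w_0$. Let $\beta$ be a concatenation of $r-1$ reduced words for $w_0$. By Lemma~\ref{lem:hollow} the rescaled flags extend uniquely to a gallery $x$ of type $\beta$. This gives an isomorphism
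\begin{equation}\label{eq:polygon}
\Conf_r\cong\big\{(d_1,\dots,d_r,x)\in N_{w_0}^r\times X(\beta): d_1\cdots d_r=\dot w_0^{r-1}\sn(x)^{-1}\big\}\cong N_{w_0}^{r-1}\times X(\beta).
\end{equation}

A \keyword{polygon chart} is a chart of $\Conf_r$ whose seed torus has the form $\{d_1\cdots d_r=\phi(\mathbf u)\}$. Here $\mathbf u$ ranges over a free seed torus, $\phi$ is a monomial, and the $d_k$ are the side distances numbered from some corner. By \eqref{eq:polygon}, each standard chart of $X(\beta)$ gives a polygon chart, which we also call standard. The equivalences of the previous section pass through polygon charts and fix the $d_k$.

\subsection{Lusztig charts}
Let $D=j_1\cdots j_\nu$ be a reduced word for $w_0$, and put $D^*=j_1^*\cdots j_\nu^*$.

\begin{lemma}\label{lem:fan}
Let $B_0,\dots,B_\nu$ be a gallery of type $D^*$, and let $A$ be transverse to every $B_k$. Put
\[
n_k=d(A,B_k),\qquad t_k=\angle_{j_k}(B_{k-1},A,B_k),
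\]
\[
u_k=\angle_{j_k^*}(A,B_{k-1},B_k),\qquad v_k=\angle_{j_k^*}(B_{k-1},B_k,A).
\]
The tuples $(n_0,\mathbf t)$, $(n_0,\mathbf u)$ and $(n_\nu,\mathbf v)$ are related by monomial isomorphisms, and
\[
n_0\dot w_0n_\nu^{-1}=\mu(t_1)\cdots\mu(t_\nu).
\]
If $A=U$ and $B_0=n_0U$, then $B_k=t_1\cdots t_kn_kU$.
\end{lemma}
\begin{proof}
Write $m_k=\dot s_{j_k^*}$. Lemmas~\ref{lem:solid} and~\ref{lem:calculus} give
\[
t_k=n_{k-1}\lambda(u_k)n_{k-1}^{-1},\qquad v_k^{-1}=m_k^{-1}\rho(u_k)m_k,\qquad n_k=n_{k-1}\mu(u_k)m_k=\mu(t_k)^{-1}n_{k-1}m_k.
\]
Since $\lambda$ and $\rho$ are involutions, these equations can be solved recursively in each direction. Iterating the third gives the product formula. The last claim follows from \eqref{eq:solid} by induction on $k$.
\end{proof}

\begin{proposition}\label{prop:lusztig}
On the seed torus $\{d_1d_2d_3=\mu(t_1)\cdots\mu(t_\nu)\}$, with $t_k\in U_{j_k}^\times$, the map
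\[
(d_1,d_2,d_3,\mathbf t)\longmapsto\big(U,\ d_1U,\ t_1\cdots t_\nu\,d_3^{-1}U\big)
\]
is a polygon chart of $\Conf_3$. We call it the \keyword{Lusztig chart} $(A_1,D)$, and we define $(A_2,D)$ and $(A_3,D)$ by cyclic relabelling.

Let $F,F'$ be reduced words for $w_0$ and take $\beta=FF'$ in \eqref{eq:polygon}. Up to monomial isomorphisms fixing the $d_k$, the chain $\sL^\nu\sR^\nu$ gives the chart $(A_1,F'^*)$, and the chain $\sR^\nu\sL^\nu$ gives the chart $(A_3,F^*)$.
\end{proposition}
\begin{proof}
Both chains start at the rescaled flag $A_2$, and their first $\nu$ steps are hollow. The angles of the first chain are the $u_k$ of Lemma~\ref{lem:fan}, for $A=A_1$ and the gallery along the side $A_2A_3$. The angles of the second are the $v_k$, for $A=A_3l_3^{-1}$ and the gallery along $A_1A_2$. The lemma converts either tuple into $\mathbf t$.

Undoing the rescaling multiplies the distances by the $l_k^{\pm1}$ and conjugates $\mathbf t$ by one of the $l_k$. These operations are monomial, because the $l_k$ are monomials in the side distances. They preserve the stated relation and the stated form of the triple. The first assertion now follows from Proposition~\ref{prop:charts}.
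\end{proof}

We can now prove the classification. For arbitrary $\Theta$ and $\theta\in\Theta$, let $G_\theta$ be the Levi subgroup whose diagram is obtained by deleting $\Theta\setminus\{\theta\}$. Put $U_\theta=U\cap G_\theta$ and $Q_\theta=P^-\cap G_\theta$. Define $U_\theta^\times$ as the set of $u\in U_\theta$ for which $Q_\theta$ and $uQ_\theta u^{-1}$ are opposite in $G_\theta$. When $\mathfrak a_\Theta$ is a Coxeter subspace, this agrees with the earlier definition.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Proposition~\ref{prop:examples} shows that (2) implies (1). If (1) holds, then $\mathbf t\mapsto t_1\cdots t_\nu$ is an $L$-equivariant open embedding into $U$ by Proposition~\ref{prop:lusztig}. This gives (3).

Assume (3) and let $\theta\in\Theta$. Choose a cocharacter of $T$ that is killed by every simple root except $\theta$. It acts nontrivially on $U$ and trivially on $U_{\theta'}$ for $\theta'\neq\theta$. So $U_\theta^\times$ must occur in the product, and in particular it is nonempty. Thus $Q_\theta$ is conjugate in $G_\theta$ to an opposite subgroup. This says that the opposition involution of $G_\theta$ fixes $\theta$.
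\end{proof}

\subsection{Rotation and changing reduced expression}
\begin{theorem}\label{thm:triples}
Any two Lusztig charts of $\Conf_3$ are mutation equivalent, through polygon charts and by steps that fix the side distances. Moreover:
\begin{enumerate}
\item If the letter $i$ occurs $\nu_i$ times in $D$, the rotation from $(A_1,D)$ to $(A_3,D^*)$ can be done with $\sum_i\binom{\nu_i}{2}$ mutations.
\item The change of Lusztig coordinates under a braid move of length $m$ is a composition of monomial isomorphisms and $\binom{m-1}{2}$ mutations.
\end{enumerate}
\end{theorem}
\begin{proof}
The chains $\sL^\nu\sR^\nu$ and $\sR^\nu\sL^\nu$ are joined by $\nu^2$ square moves. The words $F$ and $F'$ in Proposition~\ref{prop:lusztig} can be chosen independently. So every Lusztig chart at $A_1$ is equivalent to every Lusztig chart at $A_3$. By cyclic symmetry and transitivity, all Lusztig charts are equivalent.

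To count mutations, index the square moves by $0\leq p,q<\nu$. The interval of the move $(p,q)$ contains the last $p$ letters of $F$ and the first $q$ letters of $F'$. Let $w$ be its Demazure product, and let $j$ and $i$ be the adjacent letters on the left and on the right. The move is a mutation exactly when $w\alpha_i=-\alpha_j$. This requires both $ws_i<w$ and $s_jw<w$. For $w=w_0$ it means $j=i^*$.

(1) Take $F=D$ and $F'=D^*$. Any $\nu$ consecutive letters of $DD^*$ form a reduced word. So there is no mutation for $p+q<\nu$, and $w=w_0$ for $p+q\geq\nu$. In the latter case $j=j_{\nu-p}$ and $i^*=j_{q+1}$, with $\nu-p<q+1$. The mutations thus correspond to pairs of equal letters in $D$.

(2) The move changes $m$ consecutive coordinates, by an identity $t_1\cdots t_m=t'_1\cdots t'_m$ in a Levi subgroup. For that subgroup $E$ is a Coxeter subspace with dihedral reflection group. So we may assume that $W$ is dihedral and $\nu=m$. Fix $F$, and pass from one choice of $F'$ to the other through the chart $(A_3,F^*)$.

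Suppose $w\neq w_0$. If $q>0$, the only right descent of $w$ is the last letter of the interval, which differs from $i$. The case $p>0$ is symmetric, and $w=1$ if $p=q=0$. So mutations occur only for $w=w_0$.

Two letters of an alternating word satisfy $j=i^*$ exactly when their distance is congruent to $m$ modulo $2$. If $FF'$ is alternating, the conditions for a mutation are therefore $p+q\geq m$ and $p+q\equiv m+1$. For the other choice of $F'$ the middle letter is doubled, and the conditions are $p+q\geq m+1$ and $p+q\equiv m$. The total is
\[
\#\{(p,q):0\leq p,q<m,\ p+q\geq m+1\}=\tbinom{m-1}{2}.\qedhere
\]
\end{proof}

\section{Tuples of flags and decorated local systems}\label{sec:surfaces}

\subsection{Amalgamating}
A \keyword{marked surface} is a compact connected oriented surface $S$ with a finite set $M$ of marked points that meets every boundary component. Interior marked points are called punctures. We assume that $S$ admits an ideal triangulation. A \keyword{decorated local system} is a $G$-local system on the complement of the punctures, with a flat section of the associated $\A$-bundle near each marked point. Let $\A_S$ be the moduli stack of those that are transverse along every boundary interval. For a disc with $r$ boundary marked points, $\A_S=\Conf_r$.

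Cut $S$ along disjoint arcs into ideal polygons with at least three sides. A transverse pair has no automorphisms. So the open substack of $\A_S$ on which these arcs are transverse is the fibre product of the configuration spaces of the polygons, in which the two distances along each arc are equated.

Choose a polygon chart for each polygon. Their fibre product is a chart of $\A_S$. Its seed torus has a coordinate $d_e\in N_{w_0}$ for each edge, which is inverted when the edge is reversed. It also has the coordinates $\mathbf u$ of each polygon, and one relation $d_1\cdots d_r=\phi(\mathbf u)$ per polygon.

The chart is \keyword{standard} if each polygon chart is standard or Lusztig. It is a \keyword{Lusztig chart} if all polygons are triangles with Lusztig charts. A mutation equivalence on one polygon that fixes its side distances extends to the fibre product by the identity on all other coordinates.

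\subsection{Flip}
\begin{lemma}\label{lem:flip}\leavevmode
\begin{enumerate}
\item In \eqref{eq:polygon}, the chain of right steps gives a Lusztig chart for the triangulation whose diagonals all start at $A_1$.
\item Let $r=4$, and begin a chain by traversing the side $A_2A_3$. The continuations $\sL^\nu\sR^\nu$ and $\sR^\nu\sL^\nu$ give Lusztig charts for the diagonals $A_1A_3$ and $A_2A_4$ respectively.
\end{enumerate}
Both statements hold up to monomial isomorphisms fixing the side distances.
\end{lemma}
\begin{proof}
The steps across the first side are hollow. Each later block of $\nu$ steps keeps one end of the interval fixed and moves the other across one side. Its angles are the tuple $\mathbf u$ or $\mathbf v$ of Lemma~\ref{lem:fan} for the triangle that it sweeps out. The distance $n_0$ or $n_\nu$ at which the block starts is a monomial in the earlier angles. We can therefore convert the blocks to Lusztig coordinates one after another, and undo the rescaling as in Proposition~\ref{prop:lusztig}. The distances along the diagonals are monomials determined by the triangle relations.
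\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and of the first two statements of Theorem~\ref{thm:surfaces}]
By Theorem~\ref{thm:braid}(1) and Lemma~\ref{lem:flip}(1), every standard chart is mutation equivalent to a Lusztig chart. The Lusztig charts of one triangulation are equivalent by Theorem~\ref{thm:triples}. Those of two triangulations related by a flip are equivalent by Lemma~\ref{lem:flip}(2) and Corollary~\ref{cor:chains}. Any two ideal triangulations are joined by flips \cite{Ha}, so all standard charts are equivalent. A mapping class permutes the choices defining them.

Suppose $\partial S\neq\emptyset$. Choose a boundary edge, and a spanning tree of the dual graph rooted at the adjacent polygon. Working from the leaves, solve the relation of each polygon for the edge leading towards the root. Solve the last relation for the boundary edge. This identifies every seed torus above, including the intermediate ones, with a free seed torus. The charts are thus smooth and irreducible. Consecutive charts overlap, because a generic product $xy$ is invertible. Hence their union is irreducible.

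The disc gives Theorem~\ref{thm:main}, with density following from \eqref{eq:polygon}. Every case distinction was made in $W$, and the only constants used were the $\dot s_i$. So the steps and their formulas depend only on the Coxeter type.
\end{proof}

\begin{remark}
For the twisted local systems of \cite{FG,GKNW}, choose a nonvanishing vector field on each polygon. The two distances along an arc then agree up to a fixed power of the central element $s_G$. For Jordan split groups $s_G=\dot w_0^2$ is a monomial, so the proof applies to twisted local systems as well.
\end{remark}

\begin{remark}
Irreducibility can fail when $\partial S=\emptyset$. Take $G=\SL_2$ and the sphere with three punctures, without twisting. Three unipotent matrices with product $1$ that fix pairwise independent vectors are all trivial. So on the chart of the triangulation without loops the local system is trivial, and no loop is transverse. This nonempty chart is disjoint from the nonempty chart obtained by a flip.
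\end{remark}

\part{Applications}\label{part:applications}

\section{Exceptional groups}
We now write out the four transformations listed in \cite[Section 14.3]{GKNW}.

\subsection{The octonionic three move}
For the $A_2$-grading of a group of type $E_6$, the positive root groups are parametrized by an octonion algebra, and
\[
x_1(a)x_2(b)x_1(a)^{-1}=x_2(b)x_{12}(ab),
\]
where $x_{12}$ takes values in the centre of $U$. Substitute $x_1(a)=\lambda\mu\rho$. The group $U_{-\alpha_1}$ centralizes $U_2$, and it centralizes the image of $x_{12}$ modulo $U_2$. Hence
\[
\mu(x_1(a))\,x_2(b)\,\mu(x_1(a))^{-1}=x_{12}(ab).
\]
Octonion multiplication is therefore a monomial operation.

The identity $x_1(a)x_2(b)x_1(c)=x_2(a')x_1(b')x_2(c')$ means that $b'=a+c$, $a'+c'=b$ and $b'c'=ab$. Its solution is the composition
\[
(a,b,c)\longmapsto(a,c,f)\overset{\mut}{\longmapsto}(p,q,f)\longmapsto(a',b',c')=(-qf,\ p,\ p^{-1}f),
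\]
where $f=ab$, $p=a+c$ and $q=p^{-1}-a^{-1}$. Indeed $a'+c'=a^{-1}(ab)=b$ and $b'c'=f$ by alternativity. The outer two maps are monomial isomorphisms.

\subsection{Rotation in type $A_2$}
Take $F=F'=121$. Let $b_1,b_2,b_3$ be the angles of $\sL^3\sR^3$, and let $a_1,a_2,a_3$ be those of $\sR^3\sL^3$, in order of occurrence. The square moves $(0,0)$, $(1,2)$ and $(2,1)$ fall under case (2) of Proposition~\ref{prop:square}. The other six fall under case (1). With $n=\dot s_1\mu(b_1)\dot s_1$ we obtain
\[
a_1=b_1,\qquad a_2=(n\dot s_2)\,b_3\,(n\dot s_2)^{-1},\qquad a_3=(\dot s_2n)\,b_2\,(\dot s_2n)^{-1}.
\]
The octonionic rotation is thus a monomial isomorphism.

\subsection{Rotation in types $C_3$ and $F_4$}
In these types $i^*=i$. Take $D=(123)^3$ for $C_3$ and $D=(1234)^6$ for $F_4$, and let $k$ be the rank. Apply Proposition~\ref{prop:square} to the word $DD$, passing from $\sL^\nu\sR^\nu$ to $\sR^\nu\sL^\nu$. The move $(p,q)$ is a mutation exactly when $p+q+1-\nu$ is a positive multiple of $k$. So the rotation from $(A_1,D)$ to $(A_3,D)$ takes $3\binom32=9$ mutations in type $C_3$ and $4\binom62=60$ in type $F_4$.

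\section{The Laurent phenomenon}

\subsection{Noncommutative Laurent polynomials}
Let $V$ be a finite dimensional representation of $G$. Restricting weights to $E$ gives a grading $V=\bigoplus_\chi V_\chi$, with projections $e_\chi$. We view $G$-valued functions as $\mathrm{End}(V)$-valued functions.

\begin{definition}
The \keyword{Laurent polynomials} of a chart are the elements of the ring generated over $\mathbb Z$ by its monomials and the $e_\chi$. The \keyword{cluster variables} of a chain are the functions $d(A_a,A_b)\,e_\chi$, where $[a,b]$ belongs to the chain and $U$ fixes $V_\chi$ pointwise.
\end{definition}

For a Borel subgroup of a split group and an irreducible $V$, these variables are generalized minors. For $G=\mathrm{GL}_{p+1}(\mathcal D)$ acting on $\mathcal D^{p+1}$, with $\mathcal D$ a matrix algebra, the entries of a Laurent polynomial are integer combinations of words in the coordinates and their inverses.

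Let $\mathcal R$ be any ring of $\mathrm{End}(V)$-valued functions that contains the $e_\chi$ and the $\dot s_i^{\pm1}$. Write $U[\mathcal R]$ for the set of $U$-valued functions that lie in $\mathcal R$.

\begin{lemma}\label{lem:closure}
$U[\mathcal R]$ is a group. If $v\in U[\mathcal R]$, then $v\dot s_i=\pi_i(v)\,\dot s_i\,v'$ with $\pi_i(v),v'\in U[\mathcal R]$.
\end{lemma}
\begin{proof}
We have $v^{-1}=\sum_k(1-v)^k$, which is a finite sum. Evaluate weights at a generic point of the $i$-th wall of $C$. For $u\in\ker\pi_i$ the operator $u-1$ strictly raises this value, whereas $U_i$ shifts weights only by multiples of $\alpha_i$. Hence
\[
\pi_i(v)=\sum_{\chi-\chi'\in\R\alpha_i}e_\chi\,v\,e_{\chi'}\in\mathcal R .
\]
Finally, $\dot s_i$ normalizes $\ker\pi_i$, so $v'=\dot s_i^{-1}\pi_i(v)^{-1}v\dot s_i$ takes values in $U$.
\end{proof}

Let $\mathcal R_\beta$ be the ring of functions on $X(\beta)$ generated by the $e_\chi$, the $\dot s_i^{\pm1}$, the $z_k$ of \eqref{eq:z}, and $\sn^{\pm1}$.

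\begin{lemma}\label{lem:invariant}
The ring $\mathcal R_\beta$ is unchanged by braid moves and cyclic shifts. It contains the cluster variables of every standard chart.
\end{lemma}
\begin{proof}
Consider a braid move between $A_a$ and $A_b$. Then $g_a^{-1}g_b=v\dot w$ with $v\in U_w$. This element is determined by $g_a$ and $A_b$, so it is the same for both words. Hence only $z_{a+1},\dots,z_b$ change. The new ones are extracted from $v\in U[\mathcal R_\beta]$ by repeated use of Lemma~\ref{lem:closure}. By symmetry the two rings are equal.

For the cyclic shift put $i=i_1$, and write $g_\ell=\sn v$ with $v\in U[\mathcal R_\beta]$. By \eqref{eq:shift}, the new generators are $\sn'^{\pm1}$, $z_2,\dots,z_\ell$ and $z_{\ell+1}=\pi_{i^*}(v)^{-1}$. They all lie in $\mathcal R_\beta$. Conversely, $g_{\ell+1}=g_\ell z_{\ell+1}\dot s_{i^*}$ lies in $\sn\dot s_{i^*}\ker\pi_{i^*}$. So the element $z'$ of \eqref{eq:shift} equals $\pi_{i^*}(\sn'^{-1}g_1^{-1}g_{\ell+1})$. It follows that $z'$, $\sn^{\pm1}$ and $z_1$ lie in the new ring.

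Finally, let $[a,b]$ belong to a chain and put $w=w_{ab}$. On the chart, $g_a^{-1}g_b\in U\,d(A_a,A_b)\,U$. Therefore $d(A_a,A_b)e_\chi=e_{w\chi}\,g_a^{-1}g_b\,e_\chi$, which lies in $\mathcal R_\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}(2)]
Let $\mathcal R$ be the ring of Laurent polynomials of a chain for $\beta$. By Lemma~\ref{lem:invariant} it suffices to show that $\mathcal R_\beta\subset\mathcal R$. Since $\sn$ is a monomial, only the $z_k$ need attention.

For each interval $[a,b]$ of the chain we construct $G$-valued functions $h_a,\dots,h_b$ on the seed torus with three properties:
\begin{itemize}
\item the flags $h_kU$ form a gallery with the prescribed angles;
\item $h_{k-1}^{-1}h_k\in U[\mathcal R]\,\dot s_{i_k}\,U[\mathcal R]$;
\item $h_a^{-1}h_b$ equals the distance $n=d(A_a,A_b)$.
\end{itemize}
Start with $h_a=1$. For a hollow right step with letter $i$, put $h_{b+1}=h_b\dot s_i$. For a solid one with angle $u$, first put $h_{b+1}=h_bu\dot s_i$. Then $h_a^{-1}h_{b+1}$ factors as in \eqref{eq:solid}, and the two outer factors are monomials with values in $U$. Absorb them into $h_a$ and $h_{b+1}$. This changes no flag and restores the third property. Left steps are symmetric.

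At the end, translate so that $h_0=1$. Then $h_\ell=\sn$, so the gallery is normalized as in \eqref{eq:z}. Suppose that $h_{k-1}\in g_{k-1}U[\mathcal R]$. Then $h_k\in g_{k-1}U[\mathcal R]\dot s_{i_k}U[\mathcal R]$. Lemma~\ref{lem:closure} gives $z_k\in U[\mathcal R]$ and $h_k\in g_kU[\mathcal R]$. The claim follows by induction on $k$.
\end{proof}

\subsection{Coordinate rings of braid varieties}
\begin{proof}[Proof of Theorem~\ref{thm:braid}(3)]
We may assume that $\K$ is algebraically closed. Iterating the cyclic shift extends each gallery with transverse ends to an infinite sequence $A_0,A_1,\dots$. For every $a\geq0$, this identifies $G\times X(\beta)$ with an open subset of $Y_{[a,a+\ell]}$. Let $X_a$ be the standard chart of the chain of right steps on $[a,a+\ell]$. We show that every prime divisor $Z\subset X(\beta)$ meets one of $X_1,\dots,X_\ell$.

Let $b(a)$ be the least $b$ such that the image of $G\times Z$ in $Y_{[a,b]}$ is not dense. Since $G$ is transitive on $\A$, we have $a<b(a)\leq a+\ell$.

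Suppose that $Z$ misses $X_{a+1}$. The last condition defining this chart holds on all of $X(\beta)$. So $G\times X_{a+1}$ is the preimage of a nonempty open subset of $Y_{[a+1,a+\ell]}$. The closure $Z'$ of the image of $G\times Z$ in $Y_{[a+1,a+\ell]}$ is therefore a proper irreducible subvariety.

The preimage of $Z'$ in $Y_{[a,a+\ell]}$ is irreducible and proper, and it contains the divisor $G\times Z$. It must be the closure of that divisor. Consequently, for $a<b\leq a+\ell$, the image of $G\times Z$ is dense in $Y_{[a,b]}$ exactly when it is dense in $Y_{[a+1,b]}$. Thus $b(a)=b(a+1)$.

If $Z$ missed all of $X_1,\dots,X_\ell$, we would have $\ell\geq b(0)=b(\ell)>\ell$. This contradiction proves the covering statement. The statement about rings follows because $X(\beta)$ is normal.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:braid}(4)]
The variety $X(\beta)$ is closed in $\prod_kU_{i_k}$. So its coordinate ring is generated by the matrix coefficients of the $z_k$ in a faithful representation. After $k-1$ cyclic shifts $z_k$ becomes the first parameter, so it suffices to consider $z_1=\angle_i(A_\ell,A_0,A_1)$, where $i=i_1$.

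Take a chain that ends with a left step. If that step is hollow, then $z_1=1$ by Lemma~\ref{lem:hollow}. If it is solid with angle $a$, then $z_1=\dot s_i\rho(a^{-1})\dot s_i^{-1}$ by Lemma~\ref{lem:solid}(3), and this is a monomial.
\end{proof}

\subsection{Surfaces without punctures}
\begin{proof}[Proof of the last statement of Theorem~\ref{thm:surfaces}]
The groupoid $\pi_1(S,M)$ is free. Any basis $\mathcal B$ of it presents $\A_S$ as an open substack of $[G^{\mathcal B}/U^M]$. So $\A_S$ is smooth and irreducible. It suffices to show, over an algebraic closure, that every prime divisor $Z$ meets a standard chart. We argue by induction on $k=1-\chi(S)$. For $k=0$ the surface is a disc, and the claim follows from \eqref{eq:polygon} and Theorem~\ref{thm:braid}(3).

Let $k>0$. We first find a basis containing two nonseparating arcs. A system of $k$ arcs cutting $S$ into a disc, together with all boundary intervals but one, is a basis. This suffices if $k\geq2$. If $k=1$, then $S$ is an annulus and the single arc $\gamma$ joins its two boundary circles. Omit an interval on the circle where $\gamma$ starts, and let $\epsilon$ be the interval that starts where $\gamma$ ends. Replacing $\epsilon$ by $\gamma\epsilon$ gives a basis with a second nonseparating arc.

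The holonomies along the two arcs are distinct coordinates of $G^{\mathcal B}$. So the locus where neither arc is transverse has codimension at least two. Hence one of them, say $\gamma$, is transverse at the generic point of $Z$. Let $\A_S^\gamma$ be the locus where $\gamma$ is transverse, and let $S'$ be the surface cut along $\gamma$.

The locus $\A_S^\gamma$ is the substack of $\A_{S'}$ on which the two copies of $\gamma$ carry the same distance. Some marked point of $S'$ lies between a copy of $\gamma$ and a boundary interval of $S$. Rescaling there acts simply transitively on the distance along that copy, and it fixes the distance along the other. Thus $\A_{S'}\cong L\times\A_S^\gamma$.

By induction, the divisor $L\times(Z\cap\A_S^\gamma)$ meets a standard chart of $S'$. The image of that chart is defined by positions of undecorated flags, so it is stable under rescaling. It therefore meets $Z\cap\A_S^\gamma$. Its intersection with $\A_S^\gamma$ is a standard chart of $S$, which completes the induction.
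\end{proof}

\end{document}
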